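\documentclass[12pt, reqno]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\ldiv}{\backslash}
\newcommand{\inv}{^{-1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dia}{\diamond}
\newcommand{\form}[1]{\langle #1\rangle}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\title{The Universality Problem for Osborn Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

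\begin{document}

\begin{abstract}
Osborn loops form a variety containing all Moufang loops and all conjugacy closed loops. Both of these subvarieties are closed under isotopy, and Kinyon asked in 2005 whether the same is true of Osborn loops.

We show that it is not. We construct an Osborn loop of order $512$ and nilpotency class $3$ which has a loop isotope that is not Osborn. The loop is built from a graded commutative ring of characteristic $2$.

We also prove that all loop isotopes of an Osborn loop $Q$ are Osborn if and only if $Q$ modulo its nucleus has the weak inverse property. Thus one further identity singles out the universal Osborn loops. The class of our example is the least possible, and in that class there is no example of odd order.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{loop} is a set $Q$ with a multiplication and a neutral element $1$ such that all \emph{translations} $L_a:x\mapsto ax$ and $R_a:x\mapsto xa$ are bijections. We write $a\ldiv x=xL_a\inv$ and $x/a=xR_a\inv$, and we define the one-sided inverses of $x$ by $x^\lambda x=1=xx^\rho$. An \emph{isotopism} from a loop $Q_1$ to a loop $Q_2$ is a triple of bijections $(\alpha,\beta,\gamma)$ with $x\alpha\cdot y\beta=(xy)\gamma$ for all $x$, $y\in Q_1$. A property of $Q$ is \emph{universal} if it is shared by every loop isotopic to $Q$. For general background, see \cite{Belousov,Bruck}.

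A loop is an \emph{Osborn loop} if it satisfies
\[
x(yz\cdot x)=(x^\lambda\ldiv y)\cdot zx. \tag{O}\label{eq:O}
\]
These loops go back to Osborn's 1960 study of the universality of the weak inverse property \cite{Osborn}, and they were named by Basarab. Accounts of the subject can be found in \cite{DK,Kinyon}. Moufang loops and conjugacy closed loops are Osborn, and both classes are closed under isotopy \cite{Bruck,GR}. Kinyon \cite{Kinyon} asked whether every Osborn loop is universal and, if not, whether the universal ones can be described by a convenient identity.

A negative answer was announced in \cite{JA2}, on the grounds that a certain loop on $\mathbb Z^3$ violates the identity $x\cdot xx=(x^\lambda\ldiv x)x$. But this identity is the case $y=x$, $z=1$ of \eqref{eq:O}. No Osborn loop violates it, so that argument cannot produce a counterexample. Dr\'apal and Kinyon list the question as open in \cite[Problem 3.17]{DK}. Necessary conditions for universality are known. Basarab showed that a universal Osborn loop has the weak inverse property modulo its nucleus (see \cite[\S 3]{DK}), and various identities for universal Osborn loops appear in \cite{JA1}.

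In this paper we answer both parts of Kinyon's question. Our strategy has a parallel in the work of Kinyon, Kunen, Phillips and Vojt\v{e}chovsk\'y on automorphic loops \cite{KKPV}. They place a derived operation on the underlying set of the loop, recognize the discrepancy between the two operations as the product of a ring, and then go backwards from rings to loops by a construction of Wright \cite{Wright}. In their setting the derived loop is a Bruck loop and the ring is a Lie ring. In ours the derived loops are Belousov's derivatives, the discrepancy is a trilinear product, and the rings that yield new loops are commutative and associative.

\subsection{Summary of results}

\S\ref{sec:prelim} fixes the notation and quotes the one result on Osborn loops that we use without proof.

\S\ref{sec:derived}: Every loop carries the derived operations
\[
x\circ_b y=(x\cdot yb)/b\qquad\text{and}\qquad x\circ^a y=a\ldiv(ax\cdot y),
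\]
and \eqref{eq:O} says that they coincide when $ab=1$. From this we determine exactly which isotopes of an Osborn loop $Q$ are Osborn. We deduce the converse of Basarab's theorem: $Q$ is universal if and only if $Q/N(Q)$ has the weak inverse property, that is, if and only if $((yz)^\lambda y)z$ is nuclear for all $y$, $z\in Q$ (Theorem \ref{thm:criterion}).

\S\ref{sec:class3}: In nilpotency class at most $3$, the associator induces two trilinear maps, and universality becomes the vanishing of a form composed of them. This form is always annihilated by $8$. Hence Osborn loops of odd order and class at most $3$ are universal (Corollary \ref{cor:odd}).

\S\S\ref{sec:rings}, \ref{sec:example}: We go in the opposite direction. From a graded commutative algebra over $\mathbb F_2$ with two suitable derivations we construct an Osborn loop in which both trilinear maps are given by the multiplication of the algebra. The algebra
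\[
\mathbb F_2[t,\xi,\eta]/(t^4,\xi^2,\eta^2)
\]
yields our main result: \emph{there is an Osborn loop of order $512$ that is not universal} (Theorem \ref{thm:main}). All the calculations can be checked by hand.

\section{Preliminaries}\label{sec:prelim}

Permutations act on the right. We put $R_{x,y}=R_xR_yR_{xy}\inv$, and we define the \emph{associator} by $xy\cdot z=(x\cdot yz)[x,y,z]$. The \emph{left nucleus} of $Q$ consists of those $n$ for which $[n,x,y]=1$ for all $x$, $y$. The middle and right nuclei are defined with $n$ in the other two positions, and the \emph{nucleus} $N=N(Q)$ is the intersection of the three.

\begin{proposition}[{\cite[\S 3]{DK}}]\label{prp:nucleus}
In an Osborn loop, the left, middle and right nuclei coincide, and $N$ is a normal subloop.
\end{proposition}

The \emph{center} $Z=Z(Q)$ consists of the nuclear elements that commute with all of $Q$. The \emph{second center} $Z_2$ is the preimage in $Q$ of $Z(Q/Z)$. The loop has \emph{class at most $2$} if $Q/Z$ is an abelian group, and \emph{class at most $3$} if $Q/Z_2$ is an abelian group. We write $Q'$ for the least normal subloop whose quotient is an abelian group.

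A loop has the \emph{weak inverse property} (WIP) if
\[
x\cdot yz=1\quad\text{implies}\quad xy\cdot z=1.
\]
The reverse implication then holds too, because each of the two equations determines $x$ from $y$ and $z$.

An isotopism from $Q$ to itself is an \emph{autotopism}. Autotopisms form a group under componentwise composition.

\begin{lemma}\label{lem:isotopism}
Let $(\alpha,\beta,\gamma)$ be an isotopism of loops, and let $a=1\alpha$, $b=1\beta$. Then $\gamma=\alpha R_b=\beta L_a$. In particular, if $a=b=1$ then $\alpha=\beta=\gamma$ is an isomorphism.
\end{lemma}

\begin{proof}
Put $y=1$, and then $x=1$, in $x\alpha\cdot y\beta=(xy)\gamma$.
\end{proof}

\section{Derived operations}\label{sec:derived}

For elements $a$, $b$ of a loop $Q$, the \emph{right derivative} $Q_b=(Q,\circ_b)$ and the \emph{left derivative} $Q^a=(Q,\circ^a)$ are defined by
\[
x\circ_b y=(x\cdot yb)/b,\qquad x\circ^a y=a\ldiv(ax\cdot y).
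\]
They are loops with neutral element $1$, and the triples $(\id,R_b,R_b)$ and $(L_a,\id,L_a)$ are isotopisms from $Q_b$ and from $Q^a$ to $Q$. Below, an equality of derivatives means an equality of operations on the set $Q$.

Derivatives were studied by Belousov \cite{Belousov}. We claim no novelty for the next two lemmas (compare \cite{DK}), but we include their short proofs.

\begin{lemma}\label{lem:derivatives}
Let $Q$ be a loop.
\begin{enumerate}
\item[(i)] $(Q_b)_v=Q_{vb}$ and $(Q^a)^u=Q^{au}$ for all $a$, $b$, $u$, $v\in Q$.
\item[(ii)] $Q^a=Q^c$ if and only if $c=na$ for some $n$ in the left nucleus.
\item[(iii)] Every loop isotopic to $Q$ is isomorphic to $(Q_b)^a$ for some $a$, $b\in Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The product of $x$ and $y$ in $(Q_b)_v$ is the solution $w$ of $w\circ_b v=x\circ_b(y\circ_b v)$. Multiplying by $b$ on the right turns this equation into $w\cdot vb=x(y\cdot vb)$, so $w=x\circ_{vb}y$. The other half of (i) is dual.

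The right translation by $y$ in $Q^a$ is $L_aR_yL_a\inv$. Hence $Q^a=Q^c$ if and only if $L_a\inv L_c$ commutes with every $R_y$. The permutations commuting with every $R_y$ are precisely the $L_n$ with $n$ in the left nucleus, and for these $L_aL_n=L_{na}$. This gives (ii).

For (iii), let $(\alpha,\beta,\gamma)$ be an isotopism from a loop $Q_1$ to $Q$, and put $a=1\alpha$, $b=1\beta$. The first two components of the composite isotopism $(Q_b)^a\to Q_b\to Q$ also send $1$ to $a$ and to $b$. By Lemma \ref{lem:isotopism}, the resulting isotopism $Q_1\to(Q_b)^a$ is an isomorphism.
\end{proof}

\begin{lemma}\label{lem:osborn}
A loop $Q$ is Osborn if and only if $Q_v=Q^u$ whenever $uv=1$.
\end{lemma}

\begin{proof}
Let $uv=1$. The equality $Q_v=Q^u$ says that
\begin{equation}\label{eq:der}
y\cdot zv=(u\ldiv(uy\cdot z))v
\end{equation}
for all $y$, $z$. On replacing $y$ by $uy$, we see that \eqref{eq:O} for $x=v$ says that
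\begin{equation}\label{eq:osb}
y\cdot zv=v((uy\cdot z)v)
\end{equation}
for all $y$, $z$. Each of these implies that $v\cdot sv=(u\ldiv s)v$ for all $s$: take $y=v$ in \eqref{eq:der}, or $z=1$ in \eqref{eq:osb}. Once this holds, the right sides of \eqref{eq:der} and \eqref{eq:osb} are equal.
\end{proof}

We can now tell which isotopes of an Osborn loop are again Osborn.

\begin{proposition}\label{prp:which}
Let $Q$ be an Osborn loop.
\begin{enumerate}
\item[(i)] Every loop isotopic to $Q$ is isomorphic to some $Q_b$.
\item[(ii)] Let $ab=1$. Then $Q_b$ is Osborn if and only if $ay\cdot z\in N$ whenever $a\cdot yz=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $ab=1$, so that $Q_b=Q^a$. By Lemmas \ref{lem:derivatives}(i) and \ref{lem:osborn},
\begin{equation}\label{eq:twice}
(Q_b)^y=Q^{ay}=Q_{(ay)^\rho}\qquad\text{and}\qquad (Q_b)_v=Q_{vb}=Q^{(vb)^\lambda}
\end{equation}
for all $y$, $v\in Q$. The first formula and Lemma \ref{lem:derivatives}(iii) give (i).

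Now apply Lemma \ref{lem:osborn} to the loop $Q_b$. It is Osborn if and only if $(Q_b)^y=(Q_b)_v$ whenever $y\circ_b v=1$. Put $z=vb$, which ranges over $Q$ as $v$ does. The condition $y\circ_b v=1$ means $yz=b$, that is, $a\cdot yz=1$. By \eqref{eq:twice}, Lemma \ref{lem:derivatives}(ii) and Proposition \ref{prp:nucleus}, the condition $(Q_b)^y=(Q_b)_v$ means $ay\in Nz^\lambda$, that is, $ay\cdot z\in N$.
\end{proof}

In the following theorem, the implication (i)$\Rightarrow$(ii) is Basarab's.

\begin{theorem}\label{thm:criterion}
For an Osborn loop $Q$, the following are equivalent.
\begin{enumerate}
\item[(i)] Every loop isotopic to $Q$ is Osborn.
\item[(ii)] $Q/N$ has the WIP.
\item[(iii)] $Q$ satisfies the identity $w\cdot rs=wr\cdot s$, where $w$ stands for $((yz)^\lambda y)z$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prp:which}, (i) holds if and only if $((yz)^\lambda y)z\in N$ for all $y$, $z\in Q$. Read in $Q/N$, this is the WIP. Since $N$ is the left nucleus, it is also (iii).
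\end{proof}

\begin{corollary}\label{cor:class2}
An Osborn loop $Q$ is universal if $Q/N$ is a Moufang loop. In particular, Osborn loops of class at most $2$ are universal.
\end{corollary}

\begin{proof}
Moufang loops have the inverse property, and hence the WIP.
\end{proof}

\section{Osborn loops of class three}\label{sec:class3}

By Corollary \ref{cor:class2}, a nilpotent counterexample has class at least $3$. We now reduce the question in class $3$ to multilinear algebra.

The identity \eqref{eq:O} states that
\[
\tau_v=(L_{v^\lambda}\inv,\ R_v,\ R_vL_v)
\]
is an autotopism for every $v$. The next lemma collects consequences of this for the maps $R_{x,y}$, which are known to be pseudo-automorphisms \cite{Kinyon}.

\begin{lemma}\label{lem:pseudo}
Let $Q$ be an Osborn loop and let $x$, $y\in Q$.
\begin{enumerate}
\item[(i)] $R_{x,y}$ is an isomorphism from $Q$ to $Q^a$ for some $a\in Q'$.
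\item[(ii)] If $x$ or $y$ lies in $Z_2$, then $R_{x,y}$ is an automorphism of $Q$.
\item[(iii)] $E_x=R_xR_{x^\rho}$ is an automorphism of $Q$, and $E_x\inv=L_xL_{x^\lambda}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The autotopism $\tau_x\tau_y\tau_{xy}\inv$ has second component $\varphi=R_{x,y}$, which fixes $1$. Its first component sends $1$ to $a=(xy)^\lambda(y^\lambda\ldiv x)$, and $a\in Q'$. By Lemma \ref{lem:isotopism}, this autotopism equals $(\varphi L_a,\varphi,\varphi L_a)$. Therefore $(rs)\varphi=r\varphi\circ^a s\varphi$ for all $r$, $s$, which is (i).

If $x$ or $y$ is central modulo $Z$, then $a\in Z$ and $Q^a=Q$, which is (ii). If $y=x^\rho$, then $a=1$. In this case $\varphi=E_x$ is an automorphism, and it equals the first component $L_{x^\lambda}\inv L_x\inv$.
\end{proof}

\begin{lemma}\label{lem:rotate}
In an Osborn loop, if $[y,z,v]$ and $[v^\lambda,y,z]$ are both central, then $[y,z,v]=[v^\lambda,y,z]\inv$.
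\end{lemma}

\begin{proof}
We have $y\circ_v z=yz\cdot[y,z,v]\inv$ and $y\circ^{v^\lambda}z=yz\cdot[v^\lambda,y,z]$. Apply Lemma \ref{lem:osborn}.
\end{proof}

For the rest of this section, $Q$ is an Osborn loop of class at most $3$, and $U=Z_2/Z$. All associators lie in $Z_2$, and those with an entry in $Z_2$ lie in $Z$. For $x$, $y$, $z\in Q$ and $n\in Z_2$, put
\[
(x,y,z)=[x,y,z]Z\in U,\qquad \form{n;x,y}=[n,x,y]\in Z.
\]
The second expression depends only on the coset $nZ$, so we also allow $n\in U$. The values of both maps are written additively.

\begin{proposition}\label{prp:forms}
The maps $(\cdot,\cdot,\cdot)$ and $\form{\cdot\,;\cdot,\cdot}$ are homomorphisms in each argument. Moreover,
\[
(x,y,z)=(z,x,y)\qquad\text{and}\qquad [n,x,y]=[y,n,x]=[x,y,n]
\]
for all $x$, $y$, $z\in Q$ and $n\in Z_2$.
\end{proposition}

\begin{proof}
In $Q/Z$, the map $R_{y,z}$ is $x\mapsto x[x,y,z]$, and it is an automorphism by Lemma \ref{lem:pseudo}(ii). So $(x,y,z)$ is a homomorphism in $x$. Lemma \ref{lem:rotate}, applied to $Q/Z$, gives $(y,z,v)=-(v^\lambda,y,z)=(v,y,z)$. This proves the assertions about the first map.

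Let $n\in Z_2$. Since $R_{n,y}$ and $R_{y,n}$ are automorphisms, the maps $x\mapsto[x,n,y]$ and $x\mapsto[x,y,n]$ are homomorphisms $Q\to Z$. By Lemma \ref{lem:rotate},
\[
[n,x,y]=[y^\lambda,n,x]\inv=[y,n,x]=[x^\lambda,y,n]\inv=[x,y,n].
\]
Thus $\form{n;x,y}$ is a homomorphism in $x$ and in $y$. Finally, let $m$, $n\in Z_2$, and let $\varphi=R_{x,y}$ and $a\in Q'$ be as in Lemma \ref{lem:pseudo}(i). Then $n\varphi=n[n,x,y]$, and
\[
(mn)\varphi=m\varphi\circ^a n\varphi=(m\varphi\cdot n\varphi)[a,m,n].
\]
Here $[a,m,n]=1$, because a homomorphism $Q\to Z$ vanishes on $Q'$. Hence $\form{n;x,y}$ is a homomorphism in $n$.
\end{proof}

It follows that both maps depend only on the cosets modulo $Q'Z$ of their arguments $x$, $y$, $z$. We write these cosets additively as well.

\begin{theorem}\label{thm:form}
An Osborn loop of class at most $3$ is universal if and only if
\[
\form{(x,x,y)+(x,y,y);\,r,s}=0
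\]
for all $x$, $y$, $r$, $s$.
\end{theorem}

\begin{proof}
If $x\cdot yz=1$, then $xy\cdot z=[x,y,z]\in Z_2$. The image of this element in $U$ is $(x,y,-x-y)=-(x,x,y)-(x,y,y)$. An element $n\in Z_2$ is nuclear if and only if $\form{n;r,s}=0$ for all $r$, $s$. Now use Theorem \ref{thm:criterion}.
\end{proof}

The obstruction in Theorem \ref{thm:form} can only occur at the prime $2$.

\begin{theorem}\label{thm:eight}
In an Osborn loop of class at most $3$, we have $8\form{(b,x,x);r,s}=0$ for all $b$, $x$, $r$, $s$.
\end{theorem}

\begin{proof}
Put $u=b^\lambda$, $p=ux^\lambda$ and $E=E_x$. We first construct an autotopism. Comparing left translations in $Q_b=Q^u$, we get $R_bL_yR_b\inv=L_{uy}L_u\inv$ for all $y$. By Lemma \ref{lem:pseudo}(iii),
\[
L_{ux}L_u\inv L_pL_u\inv E=R_bE\inv R_b\inv E=R_bR_{bE}\inv.
\]
Consequently the autotopism
\[
(\alpha,\beta,\gamma)=\tau_{(ux)^\rho}\inv\,\tau_b\,\tau_{p^\rho}\inv\,\tau_b\,(E,E,E)
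\]
has $\alpha=R_bR_{bE}\inv$. Put
\[
n=1\alpha=b/(bE),\qquad m=1\beta=\bigl(((ux\cdot b)/p^\rho)\,b\bigr)E.
\]

Next we calculate $n$ and $m$ in $Q/Z$. There $U$ is central, and we write $g+c$ for the product of $g\in Q/Z$ and $c\in U$. The rule $gh\cdot k=g\cdot hk+(g,h,k)$, applied to $g^\lambda g\cdot g^\lambda$ and to $gh\cdot h^\rho$, gives
\[
gg^\lambda=1-(g,g,g),\qquad g/h^\rho=gh+(g,h,h).
\]
Let $c_0=(b,b,b)$, $c_1=(b,b,x)$, $c_2=(b,x,x)$ and $c_3=(x,x,x)$. By Proposition \ref{prp:forms},
\begin{align*}
bp&=bu\cdot x^\lambda-c_1=x^\lambda-c_0-c_1,\\
ux\cdot x^\lambda&=u\cdot xx^\lambda+c_2=u+c_2-c_3,\\
(ux\cdot b)p&=ux\cdot bp+(x-b,\,b,\,-b-x)=ux\cdot bp+c_0-c_2=u-c_1-c_3,\\
(ux\cdot b)/p^\rho&=u-c_1-c_3+(x,\,b+x,\,b+x)=u+2c_2.
\end{align*}
Since $ub=1$ and $E$ fixes $U$ pointwise, $mZ=2c_2$. Also $bE=bx\cdot x^\rho=b-c_2$ in $Q/Z$, so $nZ=c_2$. In particular, $m$ and $n$ lie in $Q'Z\subseteq Z_2$.

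We return to $Q$. Since $b=n\cdot bE$, we have $r\alpha=rn\cdot\chi(r)$, where $\chi(r)=[r,n,bE]\inv$ is a homomorphism $Q\to Z$. Lemma \ref{lem:isotopism} gives
\[
n\cdot s\beta=s\gamma=(sn\cdot m)\chi(s),
\]
and in particular $s\beta\equiv s$ modulo $Q'Z$. Therefore
\begin{align*}
r\alpha\cdot s\beta&=r(sn\cdot m)\cdot[r,n,s]\,\chi(r)\chi(s),\\
(rs)\gamma&=(rs\cdot n)m\cdot\chi(r)\chi(s)=r(sn\cdot m)\cdot[r,s,n]\,[r,s,m]\,\chi(r)\chi(s).
\end{align*}
These are equal. By Proposition \ref{prp:forms}, this says that $\form{c_2;s,r}=3\form{c_2;r,s}$ for all $r$, $s$. Applying the last equality twice, we obtain $\form{c_2;r,s}=9\form{c_2;r,s}$.
\end{proof}

\begin{corollary}\label{cor:odd}
An Osborn loop of class at most $3$ is universal if its center has no element of order $2$. In particular, this is the case if the loop has odd order.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:eight}, $\form{(y,x,x);r,s}$ vanishes identically. Since $(x,x,y)=(y,x,x)$, Theorem \ref{thm:form} applies.
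\end{proof}

\section{A construction from commutative rings}\label{sec:rings}

Theorems \ref{thm:form} and \ref{thm:eight} tell us where to look for a counterexample. In this section we build Osborn loops in which both trilinear maps come from the multiplication in a commutative ring of characteristic $2$.

Let $A=\bigoplus_{i\ge0}A_i$ be a graded commutative associative algebra over $\mathbb F_2$. Let $\partial$ and $D$ be derivations of $A$, written on the left, which raise degrees by $1$ and by $2$, respectively. We assume that
\begin{align}
\partial x&=x^2 &&\text{for all }x\in A_1, \tag{$C_1$}\label{eq:C1}\\
\partial h&=0 &&\text{for all }h\in A_4, \tag{$C_2$}\label{eq:C2}\\
D(xyz)&=x^2y^2z &&\text{for all }x,\,y,\,z\in A_1. \tag{$C_3$}\label{eq:C3}
\end{align}

In characteristic $2$, Wright's operation \cite{Wright} on an algebra is $x+y+xy$. Truncated to degrees $1$ and $2$, it makes $A_1\times A_2$ into an abelian group with
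\[
(x,x')(y,y')=(x+y,\ x'+y'+xy).
\]
By \eqref{eq:C1}, $\partial(xy)=x^2y+xy^2=(x+y)^3+x^3+y^3$. Hence the pairs satisfying
\begin{equation}\label{eq:X}
\partial x'=x^3+Dx
\end{equation}
form a subgroup. Let $X$ be any subgroup consisting of such pairs, and let $X_1\subseteq A_1$ be the set of its first coordinates.

We extend $X$ by $A_3$ and $A_5$. Write the elements of $X\times A_3\times A_5$ as $\bx=(x,x',a_x,c_x)$, and abbreviate $\bar x=x'+x^2$. The groupoid $Q(A,X)$ is this set with the operation
\[
\bx\dia\by=\bigl(x+y,\ \ x'+y'+xy,\ \ a_x+a_y+xy',\ \ c_x+c_y+\theta(\bx,\by)\bigr), \tag{$\dia$}
\]
where
\begin{equation}\label{eq:theta}
\theta(\bx,\by)=(a_x\bar y+a_yxy)+x'y\bar y+xx'y^2+(Dx)y'.
\end{equation}
Note that if $\bw=\by\dia\bz$, then $\bar w=\bar y+\bar z+yz$.

\begin{lemma}\label{lem:loop}
$Q(A,X)$ is a loop of class at most $3$. Its associators have the form
\begin{equation}\label{eq:assoc1}
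[\bx,\by,\bz]=(0,0,xyz,\ast).
\end{equation}
If $\bn=(0,0,a,c)$, then
\begin{equation}\label{eq:assoc2}
[\bn,\bx,\by]=(0,0,0,axy).
\end{equation}
\end{lemma}

\begin{proof}
The functions $xy'$ and $\theta(\bx,\by)$ vanish when either argument is $(0,0,0,0)$. The first depends only on the components in $X$, and the second does not involve $c_x$ or $c_y$. So $Q(A,X)$ is a central extension by $A_5$ of a loop that is a central extension of $X$ by $A_3$.

The third coordinates of $(\bx\dia\by)\dia\bz$ and $\bx\dia(\by\dia\bz)$ differ by
\[
xy'+(x+y)z'+yz'+x(y'+z'+yz)=xyz.
\]
The elements $(\bn\dia\bx)\dia\by$ and $\bn\dia(\bx\dia\by)$ agree in the first three coordinates, and their fourth coordinates differ by $a\bar x+a\bar y+a(\bar x+\bar y+xy)=axy$.
\end{proof}

\begin{theorem}\label{thm:construction}
$Q(A,X)$ is an Osborn loop.
\end{theorem}

\begin{proof}
We use Lemma \ref{lem:osborn}. Fix $\by$, $\bz$, $\bv$, and define $\bu$ and $\bw$ by
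\[
\bu\dia\bv=(0,0,0,0),\qquad \bw\dia\bv=\by\dia(\bz\dia\bv).
\]
We must show that $\bu\dia\bw=(\bu\dia\by)\dia\bz$. From ($\dia$) we find
\begin{align*}
u&=v, & u'&=v'+v^2, & a_u&=a_v+vv',\\
w&=y+z, & w'&=y'+z'+yz, & a_w&=a_y+a_z+yz'+yzv.
\end{align*}
The two products have the same component in the group $X$, and both have third coordinate $a_u+a_y+a_z+yz'+vy'+vz'$. Their fourth coordinates differ by
\begin{equation}\label{eq:Omega}
\Omega=\theta(\bz,\bv)+\theta(\by,\bz\dia\bv)+\theta(\bw,\bv)
+\theta(\bu,\by)+\theta(\bu\dia\by,\bz)+\theta(\bu,\bw).
\end{equation}
Let $\Omega_0,\dots,\Omega_3$ be the contributions to $\Omega$ of the four summands in \eqref{eq:theta}, the two terms in parentheses being counted as one summand.

Taking the six terms of \eqref{eq:Omega} in order, we have
\begin{align*}
\Omega_0={}&\bigl(a_z\bar v+a_vzv\bigr)+\bigl(a_y(\bar z+\bar v+zv)+(a_z+a_v+zv')y(z+v)\bigr)\\
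&+\bigl(a_w\bar v+a_v(y+z)v\bigr)+\bigl(a_u\bar y+a_yvy\bigr)\\
&+\bigl((a_u+a_y+vy')\bar z+a_z(v+y)z\bigr)+\bigl(a_u(\bar y+\bar z+yz)+a_wv(y+z)\bigr).
\end{align*}
After substituting for $a_w$, the coefficients of $a_y$ and of $a_z$ are $0$, while those of $a_u$ and of $a_v$ are both $yz$. Since $a_u+a_v=vv'$, we obtain
\begin{align*}
\Omega_0={}&yzvv'+yz(z+v)v'+(yz'+yzv)(\bar v+vy+vz)+vy'\bar z\\
={}&yz^2v'+yz'v'+yz'v^2+y^2z'v+yzz'v+yzvv'\\
&+yzv^3+y^2zv^2+yz^2v^2+y'z'v+y'z^2v.
\end{align*}

Each remaining summand of $\theta$ has the form $F(\bx)G(\by)$, where $F$ and $G$ depend only on the component in $X$. Put $dF(\by,\bz)=F(\by\dia\bz)+F(\by)+F(\bz)$, and define $dG$ likewise. The elements $\bw$ and $\by\dia\bz$ have the same component in $X$. Hence the contribution of such a summand to \eqref{eq:Omega} is
\[
F(\by)\,dG(\bz,\bv)+dF(\by,\bz)\,G(\bv)+F(\bu)\,dG(\by,\bz)+dF(\bu,\by)\,G(\bz).
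\]

For $F(\bx)=x'$ and $G(\by)=y\bar y$, we have $dF(\by,\bz)=yz$ and $dG(\by,\bz)=yz'+y'z$. Thus
\begin{align*}
\Omega_1&=y'(zv'+z'v)+yz(vv'+v^3)+(v'+v^2)(yz'+y'z)+vy(zz'+z^3)\\
&=y'z'v+yzvv'+yzv^3+yz'v'+yz'v^2+y'zv^2+yzz'v+yz^3v,
\end{align*}
and
\[
\Omega_0+\Omega_1=yz^2v'+y^2z'v+y^2zv^2+yz^2v^2+y'z^2v+y'zv^2+yz^3v.
\]

For $F(\bx)=xx'$ and $G(\by)=y^2$, we have $dG=0$ and $dF(\by,\bz)=yz'+y'z+y^2z+yz^2$. In particular, $dF(\bu,\by)=y'v+yv'+y^2v$. Thus
\[
\Omega_2=(yz'+y'z+y^2z+yz^2)v^2+(y'v+yv'+y^2v)z^2,
\]
and
\[
\Omega_0+\Omega_1+\Omega_2=(y^2v+yv^2)z'+yz^3v+y^2z^2v.
\]

For $F(\bx)=Dx$ and $G(\by)=y'$, we have $dF=0$ and $dG(\by,\bz)=yz$. Thus
\[
\Omega_3=(Dy)zv+yz(Dv).
\]

Finally, $y^2v+yv^2=\partial(yv)$ by \eqref{eq:C1}, and $z^3=\partial z'+Dz$ by \eqref{eq:X}. Therefore
\[
\Omega=\partial(yvz')+D(yzv)+y^2z^2v,
\]
which is $0$ by \eqref{eq:C2} and \eqref{eq:C3}.
\end{proof}

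Universality can be read off from the ring.

\begin{corollary}\label{cor:ring}
Let $Q=Q(A,X)$ and $\bb\in Q$. The isotope $Q_{\bb}$ is Osborn if and only if
\[
by(b+y)rs=0\quad\text{for all }y,\,r,\,s\in X_1.
\]
The loop $Q$ is universal if and only if this holds for every $b\in X_1$.
\end{corollary}

\begin{proof}
Let $\bx=\bb^\lambda$, so that $x=b$. For each $\by$ there is a unique $\bz$ such that $\bx\dia(\by\dia\bz)$ is the neutral element, and then $z=b+y$. By \eqref{eq:assoc1},
\[
(\bx\dia\by)\dia\bz=[\bx,\by,\bz]=(0,0,by(b+y),\ast).
\]
By \eqref{eq:assoc2} and Proposition \ref{prp:nucleus}, this element is nuclear if and only if $by(b+y)rs=0$ for all $r$, $s\in X_1$. Both claims now follow from Proposition \ref{prp:which}.
\end{proof}

\begin{example}
Let $A=\mathbb F_2[t]$ with $\partial t=t^2$ and $Dt=t^3$, and let $X=A_1\times A_2$. Conditions \eqref{eq:C1}--\eqref{eq:C3} and \eqref{eq:X} hold, so $Q(A,X)$ is an Osborn loop of order $16$. It is universal, because $by(b+y)=0$ for $b$, $y\in\{0,t\}$. On the other hand, if $x=t$ then $[\bx,\bx,\bx]$ is not nuclear, so the factor by the nucleus is not Moufang. Osborn loops of order $16$ with a nonassociative factor by the nucleus were found earlier by computer; see \cite[\S 3]{DK}.
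\end{example}

\section{An Osborn loop that is not universal}\label{sec:example}

Let
\[
A=\mathbb F_2[t,\xi,\eta]/(t^4,\xi^2,\eta^2),
\]
with $t$, $\xi$, $\eta$ of degree $1$. The components $A_3$, $A_4$ and $A_5$ have the respective bases
\[
\{t^3,\ t^2\xi,\ t^2\eta,\ t\xi\eta\},\qquad \{t^3\xi,\ t^3\eta,\ t^2\xi\eta\},\qquad \{t^3\xi\eta\}.
\]
Define derivations by
\[
\partial t=t^2,\quad \partial\xi=0,\quad\partial\eta=0,\qquad\qquad Dt=t^3,\quad D\xi=t^2\xi,\quad D\eta=0.
\]
They are well defined on $A$, since the defining relations are squares and derivations annihilate squares in characteristic $2$.

\begin{lemma}\label{lem:conditions}
Conditions \eqref{eq:C1}--\eqref{eq:C3} hold in $A$. The pairs $(t,0)$, $(\xi,t\xi)$ and $(\eta,0)$ satisfy \eqref{eq:X}, and they generate a group $X\cong\mathbb Z_4\times\mathbb Z_2\times\mathbb Z_2$ with $X_1=A_1$.
\end{lemma}

\begin{proof}
Both $\partial x$ and $x^2$ are additive in $x\in A_1$, and they agree on $t$, $\xi$ and $\eta$. This gives \eqref{eq:C1}. Next, $\partial(t^3\xi)=t^4\xi=0$, $\partial(t^3\eta)=t^4\eta=0$ and $\partial(t^2\xi\eta)=0$, which gives \eqref{eq:C2}.

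For $x$, $y\in A_1$, the product $x^2y^2$ is a multiple of $t^4=0$. So \eqref{eq:C3} amounts to the vanishing of $D$ on $A_3$. Indeed,
\[
D(t^3)=t^5=0,\quad D(t^2\xi)=t^4\xi=0,\quad D(t^2\eta)=0,\quad D(t\xi\eta)=t^3\xi\eta+t^3\xi\eta=0.
\]

For the three given pairs, \eqref{eq:X} reads $0=t^3+t^3$, $t^2\xi=0+t^2\xi$ and $0=0+0$. Their squares are $(0,t^2)$, $(0,0)$ and $(0,0)$, and their first coordinates form a basis of $A_1$. The description of $X$ follows.
\end{proof}

\begin{theorem}\label{thm:main}
With $A$ and $X$ as above, $Q=Q(A,X)$ is an Osborn loop of order $512$ and class $3$ which is not universal. More precisely, the isotope $Q_{\bb}$ is Osborn if and only if the first coordinate $b$ of $\bb$ is $0$.
\end{theorem}

\begin{proof}
The order is $|X|\,|A_3|\,|A_5|=16\cdot16\cdot2$. The loop is Osborn by Theorem \ref{thm:construction} and Lemma \ref{lem:conditions}.

We apply Corollary \ref{cor:ring}. Its condition holds trivially when $b=0$. If the coefficient of $t$ in $b$ is $1$, take $y=\eta$, $r=t$ and $s=\xi$. Then
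\[
by(b+y)rs=t^2\eta\cdot t\xi=t^3\xi\eta\ne0.
\]
If $b$ is a nonzero combination of $\xi$ and $\eta$, take $y=r=t$ and choose $s\in\{\xi,\eta\}$ with $bs=\xi\eta$. Then again $by(b+y)rs=t^3bs\neq0$.

Thus $Q$ is not universal. Its class is exactly $3$ by Lemma \ref{lem:loop} and Corollary \ref{cor:class2}.
\end{proof}

\begin{corollary}
Let $p$ be a prime. There is an Osborn loop of $p$-power order and class at most $3$ that is not universal if and only if $p=2$.
\end{corollary}

\begin{proof}
Combine Theorem \ref{thm:main} with Corollary \ref{cor:odd}.
\end{proof}

\begin{corollary}\label{cor:free}
The free Osborn loop on three generators is not universal. For every multiple of $512$, there is an Osborn loop of that order which is not universal.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:criterion}(iii), homomorphic images of universal Osborn loops are universal. The second statement follows by taking direct products of $Q$ with cyclic groups.

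For the first, it suffices to generate $Q$ by three elements. Let $S$ be the subloop generated by preimages of the three generators of $X$. The products $xyz$ with $x$, $y$, $z\in A_1$ span $A_3$, so by \eqref{eq:assoc1} $S$ maps onto $X\times A_3$. By \eqref{eq:assoc2}, $S$ then contains $(0,0,0,t^3\xi\eta)$. Hence $S=Q$.
\end{proof}

\section{Open Problems}

Our proof of Corollary \ref{cor:odd} uses the bound on the class, and we do not know whether the bound can be dropped.

\begin{problem}
Is every Osborn loop of odd order universal?
\end{problem}

We have also not shown that the order in Theorem \ref{thm:main}, or the number of generators in Corollary \ref{cor:free}, is the least possible.

\begin{problem}
What is the least order of an Osborn loop that is not universal? Is every $2$-generated Osborn loop universal?
\end{problem}

\end{document}
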